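# Sortable words, preprojective layers and tilting modules: a proof by kernels and paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiot, Iyama, Reiten and Todorov showed that the layers of a preprojective algebra along a $c$-sortable word are the indecomposables of a torsion-free class of quiver representations. They showed that this class is cogenerated by a tilting module, and that every finite torsion-free class arises from exactly one word. We give a short proof of their full theorem, over any field. The class is constructed as a common kernel of left exact functors, and the three descriptions of the layers become three ways of reading one space of paths.

## 1. Introduction

Let $k$ be a field and $Q$ a finite acyclic quiver with vertices $1,\dots,n$, numbered so that $i<j$ for each arrow $i\to j$. Modules are finite-dimensional right modules, and paths compose from right to left. Thus an arrow $i\to j$ acts as a map $M_j\to M_i$, and $e_ikQ$ is spanned by the paths ending at $i$.

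A *torsion-free class* is a class of modules closed under submodules and extensions. It is *finite* if it has finitely many indecomposables. We write $\operatorname{Sub}T$ for the class of submodules of finite direct sums of copies of $T$. A *tilting module* is a basic module $T$ with $\operatorname{Ext}^1(T,T)=0$ that has as many indecomposable summands as the quiver has vertices.

Let $W$ be the Coxeter group of $Q$ and $c=s_1\cdots s_n$. Following Reading [Re], a *$c$-sortable word* is a reduced word
$$\mathbf w=s_{u_1}\cdots s_{u_l}=c^{(0)}c^{(1)}\cdots c^{(m)}$$
in which the $c^{(t)}$ are subwords of $c$ with weakly decreasing supports. Let $Q^{(0)}$ be the full subquiver on the support of $c^{(0)}$. Three sequences of modules are attached to $\mathbf w$ in [AIRT].

* **Layers.** Let $\overline Q$ be the double quiver, $\Pi=k\overline Q/(\sum_a (aa^*-a^*a))$ the preprojective algebra, $\Lambda$ its completion, and $I_i=\Lambda(1-e_i)\Lambda$. Put
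$$L^j=I_{u_{j-1}}\cdots I_{u_1}\,/\,I_{u_j}\cdots I_{u_1}.$$
* **Reflections.** Put $U^j=R^-_{u_1}\cdots R^-_{u_{j-1}}S_{u_j}$, where $S_i$ is the simple module at $i$. The $h$-th reflection functor is taken on the full subquiver with vertices $u_h,\dots,u_l$, with its orientation changed by the preceding $h-1$ reflections. Modules are extended by zero.
* **Approximations.** If $j$ is the first occurrence of its letter, put $T^j=e_{u_j}kQ^{(0)}$. Otherwise let $h$ be the previous occurrence. Then $T^j$ is the cokernel of a minimal left $\operatorname{add}\{T^{h+1},\dots,T^{j-1}\}$-approximation $f^j$ of $T^h$.

Let $T_{\mathbf w}$ be the direct sum of those $L^j$ for which $j$ is the last occurrence of its letter.

**Theorem** ([AIRT, Theorems 3.8, 3.11, 3.16 and Corollary 3.18]).

1. *The $L^j$ are pairwise non-isomorphic indecomposable $kQ$-modules, $L^j\cong U^j\cong T^j$, and every $f^j$ is injective.*
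2. *$T_{\mathbf w}$ is a tilting $kQ^{(0)}$-module, and $\operatorname{Sub}T_{\mathbf w}=\operatorname{add}\{L^1,\dots,L^l\}$.*
3. *The map $\mathbf w\mapsto\operatorname{add}\{L^1,\dots,L^l\}$ is a bijection from $c$-sortable words, or equivalently from the elements of $W$ they represent, to finite torsion-free classes of $kQ$-modules. The class contains $kQ$ if and only if $c^{(0)}=c$.*
4. *Every tilting $kQ$-module $T$ with $\operatorname{Sub}T$ finite is isomorphic to $T_{\mathbf w}$ for a unique $\mathbf w$.*

### Previous proofs

In Dynkin type the bijection is due to Ingalls and Thomas [IT]. The full theorem is proved in [AIRT], for $k$ algebraically closed. That proof draws on the tilting theory of the ideals $I_i$ from [BIRS], mutation of tilting modules, and the existence of almost split sequences in $\operatorname{Sub}T$. Qiu [Qi] obtains the dual bijection using green mutation and tilting in the derived category.

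The simplest proof of the bijection that I know is by Thomas [Th]. It follows [IT] and works over any field. It matches Reading's recursion for sortable elements with a recursion for torsion-free classes, which requires proving that such classes can be transported through reflection functors. Its subject is the bijection alone. For the layers and the tilting module, later work such as [Ki, MT] quotes [AIRT].

### What is new

The contribution is the proof, which has two main ideas.

* We attach to a word the common kernel of a family of left exact functors. Closure under submodules and extensions is then automatic. The word is recovered as the support of the class. No torsion-free class is transported to another quiver, and Reading's recursion is not needed (Section 3).
* We attach to each letter a space of paths. Sorting the paths by their first arrow gives $U^j$. Sorting them by their last arrow gives the recursion for $T^j$. Projecting them to $\overline Q$ gives $L^j$ (Section 4).

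The tilting statements then follow directly (Section 5). We use nothing about $\Lambda$ beyond its definition, no theorem of tilting theory, and no existence theorem for almost split sequences. Dynkin quivers need no separate treatment. Apart from Krull–Schmidt, Fitting's lemma and the heredity of $kQ$, the only inputs are the textbook facts (W), (R1) and (R2) below.

Several ingredients have precedents. The covering of $\Pi$ by a mesh category is classical; see [Ri]. Kimura [Ki, §3] studies the grading of the ideals of sortable words. Skipped positions are central in [RS]. Lemma 1(d) is in the spirit of [KP]. The arguments of Section 5 are modelled on the usual ones for left almost split maps [ARS].

## 2. Notation and standard facts

**Words.** Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$ and $m_{ij}$ the number of edges between $i$ and $j$. The group $W$ acts by $s_i\varepsilon_j=\varepsilon_j+(m_{ij}-2\delta_{ij})\varepsilon_i$. We use the following from [BB, §4.2 and Corollary 1.4.8].

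**(W)** A word $s_{u_1}\cdots s_{u_l}$ is reduced if and only if every vector $s_{u_1}\cdots s_{u_{j-1}}\varepsilon_{u_j}$ is nonnegative. All reduced words for an element use the same set of letters.

Number the *positions* of the infinite word $ccc\cdots$ by $p=1,2,\dots$, and let $s_{\bar p}$ be the letter at $p$. Call a set $\Gamma$ of positions *nested* if $p+n\in\Gamma$ implies $p\in\Gamma$. A finite set $\Gamma=\{p_1<\dots<p_l\}$ spells the word with $u_j=\bar p_j$. Call $\Gamma$ *reduced* if this word is reduced. A finite nested set is determined by how often each letter occurs. So $c$-sortable words are the same thing as finite reduced nested sets.

Distinct such sets represent distinct elements of $W$. Indeed, let $p$ be the first position where they differ, and cancel the letters before $p$. One remaining reduced word contains $s_{\bar p}$, and by nestedness the other does not.

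**The strip.** Let $\Delta=\mathbb NQ$ be the quiver whose vertices are the positions, with arrows
$$a_t:i+tn\to j+tn,\qquad a_t^*:j+tn\to i+(t+1)n$$
for each arrow $a:i\to j$ of $Q$ and each $t\ge0$. Every arrow $p\to q$ satisfies $p<q<p+n$. Each arrow $\alpha:p\to q$ has a partner $\alpha':q\to p+n$, given by $a_t'=a_t^*$ and $(a_t^*)'=a_{t+1}$. This matches the arrows leaving $p$ with those entering $p+n$. Sums indexed by $p\to q$ run over arrows.

Let $Q[p]$ be the full subquiver of $\Delta$ on $p,\dots,p+n-1$. Then $Q[1]=Q$. The quiver $Q[p+1]$ is obtained from $Q[p]$ by reversing the arrows at the source $p$ and renaming that vertex $p+n$.

**Reflection functors** [BGP]. For a $kQ[p]$-module $N$ and a $kQ[p+1]$-module $N'$, the arrows give maps
$$d_p:\bigoplus_{p\to q}N_q\to N_p,\qquad d'_p:N'_{p+n}\to\bigoplus_{p\to q}N'_q .$$
The functor $R_p^+$ replaces $N_p$ by $\ker d_p$, placed at $p+n$. The functor $R_p^-$ replaces $N'_{p+n}$ by $\operatorname{coker}d'_p$, placed at $p$.

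**(R1)** $R_p^+$ is left exact and right adjoint to $R_p^-$.

**(R2)** $R_p^+S_p=0$ and $R_p^-S_{p+n}=0$. For all other indecomposables, $d_p$ is surjective, respectively $d'_p$ is injective. On these, the two functors preserve indecomposability, are mutually inverse, and act on dimension vectors as $s_{\bar p}$.

Both facts are linear algebra. For the adjunction, both Hom spaces consist of those morphisms on the common vertices for which $N'_{p+n}\to\bigoplus N'_q\to\bigoplus N_q\to N_p$ is zero. For (R2), a complement of $\operatorname{im}d_p$ splits off as a sum of simples, as does $\ker d'_p$, and either map in a short exact sequence determines the other.

## 3. Torsion-free classes as kernels

Fix a set $\Gamma$ of positions. For $p\in\Gamma$ put $G_p=R_p^+$ and $F_p=R_p^-$. For $p\notin\Gamma$ define $G_p$ and $F_p$ in the same way, but with the zero space in place of the kernel or cokernel.

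For a $kQ$-module $M$ put $M^{(p)}=G_{p-1}\cdots G_1M$, a $kQ[p]$-module. These modules agree on overlaps. So they extend $M$ to all of $\Delta$, by the rule
$$M_{p+n}=\begin{cases}\ker\big(d_p:\bigoplus_{p\to q}M_q\to M_p\big)&\text{if }p\in\Gamma,\\ 0&\text{if }p\notin\Gamma.\end{cases}\tag{1}$$
The functor $M\mapsto M_p$ is left exact, and it depends only on the part of $\Gamma$ before $p$. By left exactness,
$$\mathcal F_\Gamma=\{M: M_p=0\text{ for all }p\notin\Gamma\}$$
is a torsion-free class.

Now let $\Gamma$ be nested, possibly infinite. For $p\in\Gamma$ put
$$U_p=F_1\cdots F_{p-1}S_p .$$
If $q\notin\Gamma$, then $q+n\notin\Gamma$. On modules vanishing outside $\Gamma$, the functors $F_q$ and $G_q$ therefore only rename a vertex carrying the zero space. We call these steps *idle*.

If $\Gamma=\{p_1<\dots<p_l\}$, the positions of $\Gamma$ in $Q[p_h]$ carry exactly the letters $u_h,\dots,u_l$, by nestedness. Omitting the idle steps thus gives $U_{p_j}=U^j$.

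**Lemma 1.** *Let $\Gamma$ be nested and $p\in\Gamma$.*

(a) *If $U_p\ne0$, then $U_p\in\mathcal F_\Gamma$, the modules $U_p^{(q)}$ with $q\le p$ are indecomposable, $U_p^{(p)}\cong S_p$, and $U_p^{(p+1)}=0$. In particular the nonzero $U_p$ are indecomposable and pairwise non-isomorphic.*

(b) *If $M\in\mathcal F_\Gamma$ and $M^{(r+1)}=0$, then $M$ is a direct sum of modules $U_q$ with $q\in\Gamma$ and $q\le r$.*

(c) *$\operatorname{Hom}(U_p,M)\cong M_p$ for $M\in\mathcal F_\Gamma$.*

(d) *If $\Gamma$ is finite, it is reduced if and only if all the $U_p$ are nonzero.*

*Proof.* For $q\le p$ put $V^q=F_q\cdots F_{p-1}S_p$. By construction these modules vanish outside $\Gamma$.

(a) No $V^q$ is zero. By (R2), each is indecomposable, and $G_qV^q\cong V^{q+1}$ for $q<p$. So $U_p^{(q)}\cong V^q$ for $q\le p$, and $U_p^{(p+1)}\cong R_p^+S_p=0$.

(b) We may assume that $M$ is indecomposable. Let $q\le r$ be the last index with $M^{(q)}\ne0$. An idle step kills nothing, so $q\in\Gamma$. By (R2), $M^{(q)}\cong S_q$ and $M\cong F_1\cdots F_{q-1}M^{(q)}\cong U_q$.

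(c) Applying (R1) at each non-idle step gives $\operatorname{Hom}(U_p,M)\cong\operatorname{Hom}(S_p,M^{(p)})$. This is $M_p$, because $S_p$ is the projective $kQ[p]$-module at $p$.

(d) If $U_{p_j}\neq0$, its dimension vector is $s_{u_1}\cdots s_{u_{j-1}}\varepsilon_{u_j}$ by (R2). So if all are nonzero, the word is reduced by (W). If $U_{p_j}=0$, then some step $F_{p_h}$ with $h<j$ is applied to the simple module that it kills. Then $s_{u_h}\cdots s_{u_{j-1}}\varepsilon_{u_j}=-\varepsilon_{u_h}$, so the factor $s_{u_h}\cdots s_{u_j}$ is not reduced. ∎

**Proposition 2.** *For finite nested $\Gamma$ we have $\mathcal F_\Gamma=\operatorname{add}\{U_p:p\in\Gamma\}$. The map $\Gamma\mapsto\mathcal F_\Gamma$ is a bijection from finite reduced nested sets to finite torsion-free classes.*

*Proof.* The first claim follows from Lemma 1(a) and (b), since $M^{(r)}=0$ for $M\in\mathcal F_\Gamma$ and $r$ beyond $\Gamma$.

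Let $\mathcal F$ be a finite torsion-free class. Define its *support* $\Gamma$ recursively by
$$p\in\Gamma\iff M_p\ne0\text{ for some }M\in\mathcal F.\tag{2}$$
This makes sense because $M_p$ depends only on the part of $\Gamma$ before $p$. The set $\Gamma$ is nested by (1), and $\mathcal F\subseteq\mathcal F_\Gamma$ by (2).

We show by induction on $p\in\Gamma$ that $0\neq U_p\in\mathcal F$. By (2) and Lemma 1(c), there is a nonzero map $U_p\to M$ with $M\in\mathcal F$. Its image lies in $\mathcal F$. Its kernel $K$ is a proper submodule of $U_p$, so $K\in\mathcal F_\Gamma$ and $K^{(p+1)}=0$, by Lemma 1(a) and left exactness. By Lemma 1(b), and since $\dim K<\dim U_p$, the module $K$ is a sum of modules $U_q$ with $q<p$. Hence $K\in\mathcal F$, and so the extension $U_p$ lies in $\mathcal F$.

The $U_p$ are therefore distinct indecomposables of $\mathcal F$. So $\Gamma$ is finite, it is reduced by Lemma 1(d), and $\mathcal F_\Gamma=\operatorname{add}\{U_p\}\subseteq\mathcal F$. This proves surjectivity.

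Conversely, let $\Gamma$ be finite, reduced and nested. Then $(U_p)_p=k$ for $p\in\Gamma$, so $\Gamma$ satisfies the recursion (2) for $\mathcal F=\mathcal F_\Gamma$. Hence $\mathcal F_\Gamma$ determines $\Gamma$. ∎

This completes the classification of finite torsion-free classes.

## 4. One space of paths, read in three ways

Let $\Gamma$ be finite and nested. The *mesh relation* at $p$ is $\rho_p=\sum_{\alpha:p\to q}\alpha'\alpha$. Let $H(q,p)$ be the vector space on the paths from $q$ to $p$ in $\Delta$, modulo

* all elements $\gamma\rho_r\delta$, where $\gamma$ and $\delta$ are paths, and
* all paths that visit a vertex outside $\Gamma$.

Precomposition makes
$$X_p=\bigoplus_{i=1}^nH(i,p)$$
a right $kQ$-module. It is zero for $p\notin\Gamma$, and it is $e_pkQ^{(0)}$ for $p\in\Gamma$ with $p\le n$. Each arrow $p\to q$ induces a homomorphism $X_p\to X_q$.

### The first arrow

For $q\in\Gamma$ and $q<p$, the sequence
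$$H(q+n,p)\longrightarrow\bigoplus_{q\to r}H(r,p)\longrightarrow H(q,p)\longrightarrow0\tag{3}$$
is exact. Indeed, a path from $q$ to $p$ is uniquely an arrow $q\to r$ followed by a path from $r$ to $p$. Every defining relation of $H(q,p)$ already holds in the middle term, except for the relations $\gamma\rho_q$. These span the image of the first map.

Let $p\in\Gamma$ and $q<p$. Then the restriction of $H(-,p)$ to $Q[q]$ is obtained by applying $F_q$ to its restriction to $Q[q+1]$. For $q\in\Gamma$ this is (3), and for $q\notin\Gamma$ it says that $H(q,p)=0$. The restriction to $Q[p]$ is $S_p$. Therefore
$$X_p\cong U_p\qquad(p\in\Gamma).\tag{4}$$

### The last arrow

Let $E_p=\bigoplus_{p\to q}X_q$, and let $f_p:X_p\to E_p$ be the map induced by the arrows. The argument for (3), applied to the last arrow of a path, gives an exact sequence
$$X_p\xrightarrow{\ f_p\ }E_p\longrightarrow X_{p+n}\longrightarrow0\qquad(p+n\in\Gamma).\tag{5}$$

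### Projection to the double quiver

Since $Q$ has no loops, each $I_i$ contains the arrow ideal $\mathfrak m$. All the ideals defining the layers therefore contain $\mathfrak m^l$. So completion does not affect the layers, and we work in $\Pi$.

Project $\Delta$ to $\overline Q$ by $a_t\mapsto(-1)^ta$ and $a_t^*\mapsto a^*$. This sends $\rho_p$ to the preprojective relation at $\bar p$, up to sign. Every path in $\overline Q$ lifts uniquely to a path in $\Delta$ starting in $\{1,\dots,n\}$. The lift ends at $i+tn$ when the path ends at $i$ and has $t$ starred arrows. Hence
$$\Pi=\bigoplus_{p\ge1}\Pi_p$$
as right $kQ$-modules, where $\Pi_p$ is the space on the paths from $\{1,\dots,n\}$ to $p$ modulo the mesh relations alone.

Thus $X_p=\Pi_p/K_p$, where $K_p$ is spanned by the paths that visit a vertex outside $\Gamma$. Splitting off the last arrow gives
$$K_p=\sum_{\alpha:q\to p}\alpha K_q\quad(p\in\Gamma),\qquad \Pi_p=\sum_{\alpha:q\to p}\alpha\Pi_q\quad(p>n).\tag{6}$$

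Put $J_0=\Pi$. Put $J_r=I_{\bar r}J_{r-1}$ if $r\in\Gamma$, and $J_r=J_{r-1}$ otherwise.

**Lemma 3.** $\displaystyle J_r=\bigoplus_{p\le r}K_p\ \oplus\ \bigoplus_{p>r}\Pi_p$.

*Proof.* We use induction on $r$. If $r\notin\Gamma$, then $K_r=\Pi_r$ and nothing changes.

Let $r\in\Gamma$ and $i=\bar r$. The ideal $I_i$ is spanned by all paths other than $e_i$. So
$$J_r=(1-e_i)J_{r-1}+\sum_b bJ_{r-1},$$
where $b$ runs over the arrows of $\overline Q$ ending at $i$. The components with $\bar p\ne i$ are therefore unchanged. For $\bar p=i$, the new component is $\sum_{\alpha:q\to p}\alpha\,(J_{r-1}\cap\Pi_q)$. There are two cases.

* If $p\le r$, then $p\in\Gamma$ by nestedness, and every $q$ in the sum is less than $r$. By (6) the sum is $K_p$.
* If $p>r$, then $p\ge r+n$, and every $q$ in the sum exceeds $r$. By (6) the sum is $\Pi_p$. ∎

For $r=p_j$ we obtain $L^j=J_{r-1}/J_r\cong\Pi_r/K_r$. Starred arrows act as zero on this module, because they send $\Pi_r$ into $\Pi_{r+n}\subseteq J_r$. So $L^j$ is a $kQ$-module, and by (4),
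$$L^j\cong X_{p_j}\cong U^j.\tag{7}$$

## 5. Approximations and the tilting module

Now let $\Gamma$ be finite, nested and reduced, and put $\mathcal F=\mathcal F_\Gamma$. By Section 3 and (4), the $X_p$ with $p\in\Gamma$ are the distinct indecomposables of $\mathcal F$, and $\operatorname{End}X_p=k$. In particular, no indecomposable summand of $E_p$ is isomorphic to $X_p$ or to $X_{p+n}$. Hence $f_p$ is not a split monomorphism for $p\in\Gamma$.

**Lemma 4.** *Let $p\in\Gamma$.*

(a) *Every map $X_p\to M$ with $M\in\mathcal F$ that is not a split monomorphism factors through $f_p$.*

(b) *If $p+n\in\Gamma$, then $f_p$ is left minimal and injective.*

(c) *$\operatorname{Ext}^1(\mathcal F,X_p)=0$ if and only if $p+n\notin\Gamma$.*

*Proof.* For $M\in\mathcal F$ there are isomorphisms $\operatorname{Hom}(X_q,M)\cong M_q$ for all $q$, compatible with the arrows of $\Delta$. For $q\le n$ this holds because $M$ is a $kQ^{(0)}$-module. For $q>n$ it follows by induction. Both sides vanish if $q\notin\Gamma$, and otherwise (1) and (5) exhibit them as kernels of the same map. Thus
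$$\operatorname{Hom}(f_p,M)\ \text{ is identified with }\ d_p:\bigoplus_{p\to q}M_q\to M_p.\tag{8}$$

(a) Decompose $M$ into modules $X_q$. Components $X_p\to X_p$ of the map are scalars, so by hypothesis they vanish. For $q\ne p$, Lemma 1(a) shows that $X_q^{(p)}$ is zero or is an indecomposable other than $S_p$. Its map $d_p$ is surjective by (R2). By (8), every map $X_p\to X_q$ factors through $f_p$.

(b) Suppose that $\varphi f_p=f_p$ with $\varphi\in\operatorname{End}E_p$. For large $m$, Fitting's lemma gives $E_p=\operatorname{im}\varphi^m\oplus\ker\varphi^m$, and $f_p$ lands in the first summand. By (5), $\ker\varphi^m$ is a common summand of $E_p$ and $X_{p+n}$, so it is zero. Hence $\varphi$ is invertible, which is left minimality.

Suppose that $f_p$ is not injective. By (a), the surjection $X_p\to\operatorname{im}f_p$ factors through $f_p$. This gives an endomorphism $\varphi$ of $E_p$ with $\varphi f_p=f_p$ and image in $\operatorname{im}f_p$. Since $\varphi$ is invertible, $f_p$ is surjective. This contradicts $X_{p+n}\ne0$.

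(c) If $p+n\in\Gamma$, then (5) is a non-split short exact sequence by (b).

Let $p+n\notin\Gamma$, and suppose that
$$0\to X_p\xrightarrow{g}N\xrightarrow{\pi}M\to0$$
is non-split with $M\in\mathcal F$. Then $N\in\mathcal F$, so $g=hf_p$ for some $h$, by (a). By (1) and (8), the kernel of $\operatorname{Hom}(f_p,M)$ is $M_{p+n}=0$. So $\pi hf_p=0$ forces $\pi h=0$, and $h=gh'$ for some $h'$. Then $g=gh'f_p$, so $h'f_p=1$. This contradicts the fact that $f_p$ is not a split monomorphism. ∎

### Proof of the Theorem

Let $\Gamma$ be the set of positions of $\mathbf w$.

**Part 1.** By (7) and Lemma 1, it remains to treat $T^j$ and $f^j$. We show $T^j\cong X_{p_j}$ by induction. For first occurrences, both modules are $e_{u_j}kQ^{(0)}$. Consecutive occurrences of a letter have positions $p$ and $p+n$. By Lemma 4(a) and (b), $f_p$ is an injective minimal left $\operatorname{add}\{X_q:p<q<p+n\}$-approximation of $X_p$. Its cokernel is $X_{p+n}$ by (5).

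**Part 2.** The module $T_{\mathbf w}$ is the sum of the $X_p$ with $p\in\Gamma$ and $p+n\notin\Gamma$. It has one summand for each vertex of $Q^{(0)}$, and it has no self-extensions by Lemma 4(c). So it is a tilting $kQ^{(0)}$-module.

By Lemma 4(b), every other $X_p$ with $p\in\Gamma$ embeds in a sum of modules $X_q$ with $q>p$. Descending induction gives $\mathcal F\subseteq\operatorname{Sub}T_{\mathbf w}$. The reverse inclusion holds because $\mathcal F$ is a torsion-free class containing $T_{\mathbf w}$.

**Part 3.** The bijection is Proposition 2 combined with (7). If $c^{(0)}=c$, then $X_1,\dots,X_n$ are the indecomposable projective $kQ$-modules. Otherwise all modules of $\mathcal F$ vanish at some vertex, so $kQ\notin\mathcal F$.

**Part 4.** Since $kQ$ is hereditary, $\operatorname{Ext}^1(\operatorname{Sub}T,T)=0$. Consider an exact sequence $0\to A\to B\to C\to0$ with $A\subseteq T^a$ and $C\subseteq T^b$. The embedding of $A$ extends to $B$, so $B$ embeds in $T^{a+b}$. Thus $\operatorname{Sub}T$ is a finite torsion-free class.

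By Parts 2 and 3, it equals $\operatorname{Sub}T_{\mathbf w}$ for a unique $\mathbf w$. By Lemma 4(c), each of the $n$ indecomposable summands of $T$ is a summand of $T_{\mathbf w}$, which has at most $n$. Hence $T\cong T_{\mathbf w}$. ∎
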